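# Sums and tensors of quantitative theories with arbitrary premises

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci, Mardare, Panangaden and Plotkin proved that the sum and tensor of two *basic* quantitative equational theories present the coproduct and tensor of their monads. We remove the hypothesis from one of the two theories and determine which unconditional theories can then be its partner. For the sum, the nondegenerate partners are exactly those with an ideal monad. For the tensor, tested against theories with strict premises, they are exactly those whose completion is a "read–write" theory. An ordinary equational theory tensors correctly with every quantitative theory if and only if its variety is cartesian closed.

## 1. Background and results

### Setting

**Met** is the category of extended metric spaces and nonexpansive maps, and **CMet** is its full subcategory of complete spaces. Products carry the supremum metric, while $X\square Y$ is $X\times Y$ with the sum metric. Summands of a coproduct lie at distance $\infty$. Sets are regarded as discrete spaces, and $n=\{1,\dots,n\}$. Operations and homomorphisms are always nonexpansive.

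A *theory* $U$ [14] is a finitary signature with a set of axioms
$$d(s_1,t_1)\le\varepsilon_1\wedge\dots\wedge d(s_k,t_k)\le\varepsilon_k\ \Longrightarrow\ d(s,t)\le\varepsilon,$$
with arbitrary terms and rational bounds. Its free models give a monad $T_U$ on **Met**. The theory is:

- *basic* if all $s_i,t_i$ are variables;
- *unconditional* if its axioms have no premises;
- *ordinary* if it is unconditional and every $\varepsilon$ is $0$;
- *degenerate* if every model has at most one point;
- *open* if its models can be defined by implications with finitely many strict premises $d(s_i,t_i)<r_i$, where $0<r_i\le\infty$, and a conclusion $d(s,t)\le r$.

An implication with strict premises is equivalent to a set of axioms of the first form. Open theories need not be basic. They include the unconditional theories and, by a limit argument, the continuous theories of [5].

The sum $U+V$ is the disjoint union of the theories. The tensor $U\otimes V$ adds equations making each operation of $U$ commute with each operation of $V$. There are canonical monad maps
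$$\kappa:T_U+T_V\to T_{U+V},\qquad \kappa:T_U\otimes T_V\to T_{U\otimes V}.$$
We call the sum or tensor *correct* if the corresponding $\kappa$ is an isomorphism.

### Previous results

The main theorem of Bacci, Mardare, Panangaden and Plotkin [5] says that both combinations are correct **if both theories are basic**. On **CMet** it requires both to be continuous, and hence basic.

Other work allows more general base categories [6, 15] or metric arities [13], and Adámek [3] treats weighted colimits of the monads of unconditional theories. All of these keep operation symbols out of the premises. I know of no general correctness theorem without this restriction.

The restriction excludes natural theories, but it cannot simply be deleted.

**Example.** Take the interpolative barycentric theory of [14], and write $\oplus$ for the midpoint operation. Let $U$ add the law $d(x,y)\le 2d(x\oplus z,y\oplus z)$, which holds in convex subsets of normed spaces. This theory is open. By Kantorovich duality the free barycentric algebras satisfy the new law, so $T_U$ is still the Kantorovich monad.

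Let $V$ be the theory of a binary semilattice operation. In $U\otimes V$ we have
$$a\vee b=(a\vee b)\oplus(b\vee a)=(a\oplus b)\vee(b\oplus a)=a\oplus b.$$
Hence $a\oplus(a\vee b)=b\oplus(a\vee b)$, and so $a=b$. However, $T_U\otimes T_V$ has a two-point algebra: the discrete semilattice, with every proper convex combination interpreted as $\vee$.

### New results

Call $V$ *ideal* if $S=T_V$ is an ideal monad [1]. This means that $SX$ is the coproduct of $X$, embedded by the unit, and a subspace $S_0X$, and that every homomorphism $SX\to SY$ maps $S_0X$ into $S_0Y$.

Call $V$ *tame* if, for each operation symbol $f$, an equation $f(x_1,\dots,x_n)=x_i$ that holds in all bounded models holds in all models. Every unconditional theory is tame, because replacing $d$ by $\min(d,1)$ preserves its models. The barycentric theory is also tame, as its model $[0,1]$ shows.

> **Theorem A (sums).**
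> 1. If $V$ is basic and ideal, then $U+V$ is correct for every theory $U$. The sum of two ideal theories is also correct, even if neither is basic.
> 2. For $V$ basic, tame and nondegenerate, the following are equivalent: (i) $U+V$ is correct for every $U$; (ii) $U+V$ is correct for every open $U$; (iii) $V$ is ideal.

For an unconditional theory $V$, call the elements of $T_V(n)$ its $n$-ary *operations*. A *test* is an operation $h$ of positive arity with $h(x,\dots,x)=x$. For a unary operation $m$, put $h[m]=h(mx_1,\dots,mx_n)$. We write $h(a_i)_i$ for $h(a_1,\dots,a_n)$.

Call $V$ *read–write* if:

- **(R1)** every operation of positive arity is $h[m]$ for a test $h$ and a unary $m$;
- **(R2)** every test satisfies the diagonal law $h(h(x_{ij})_j)_i=h(x_{ii})_i$;
- **(R3)** for $n$-ary tests $h,h'$, if $d(h[m],h'[m'])<\infty$ then $h=h'$.

Each element of the Cauchy completion $\overline{T_V(n)}$ acts on complete $V$-models, as a uniform limit of term operations. The *completion* $\overline V$ has these elements as its symbols. Its axioms are all unconditional axioms valid in the complete $V$-models. Thus $T_{\overline V}(n)=\overline{T_V(n)}$.

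> **Theorem B (tensors).** Let $V$ be unconditional.
> 1. $U\otimes V$ is correct for every open $U$ if and only if $\overline V$ is read–write.
> 2. If $V$ is read–write, and is ordinary or has finitely many binary tests, then $U\otimes V$ is correct for every $U$.
> 3. If $V$ is ordinary, then $U\otimes V$ is correct for every $U$ if and only if the variety of $V$-algebras in **Set** is cartesian closed.

> **Theorem C (complete spaces).** For open $U$ and $V$, correctness on **Met** implies correctness on **CMet**. Theorem B(1) also holds on **CMet**, as does the equivalence (ii)⇔(iii) of Theorem A(2) when $V$ is open.

Thus exceptions and contractive operators can be summed with every theory, while semilattices and probabilistic choice cannot. Reader, writer and finite global state can be tensored with every theory, while nonempty exceptions and semilattices cannot.

**Credit.** Ghani and Uustalu [9] constructed coproducts of two ideal monads, and their construction was extended in [4, 2]. The second sentence of A(1) is close to that work. The transformer formulas of [10, 5] are precursors of the positive results for exceptions, free monads, reader, writer and state.

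Conditions (R1)–(R3) are a metric version of Garner's hyperaffine–unary decomposition [7], which builds on Johnstone [11]; see also [8]. Section 4 uses Garner's action of unary operations on tests. The new contributions are the correctness theorems with one non-basic factor for these whole classes, and their converses.

## 2. The comparison map

A *split quotient* of an algebra $B$ is an algebra $A$ with a homomorphism $B\to A$ that has a nonexpansive section. The section need not be a homomorphism. Let $\widehat U$ be the class of split quotients of $U$-models.

A directed colimit of algebras is their set-theoretic colimit, with the infimum of the distances at the stages, and with points at distance zero identified. Implications with strict premises are preserved by directed colimits and by completion. Indeed, a tuple satisfying the premises comes from one that satisfies them at some stage, or is a limit of tuples that satisfy them.

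**Lemma 1.** The class $\widehat U$ is the Eilenberg–Moore category of $T_U$. It is closed under products, subalgebras and split quotients. It equals the class of $U$-models if $U$ is basic, and it is closed under completion if $U$ is open.

*Proof.* Let $p:B\to A$ have a section $s$, with $B$ a model. Extend $s$ to $T_UA\to B$ and compose with $p$. This gives a homomorphism $\alpha:T_UA\to A$ with $\alpha\eta=1$. The homomorphisms $\alpha\mu$ and $\alpha\,T_U\alpha$ agree on generators, so $\alpha$ is an Eilenberg–Moore structure.

Conversely, such a structure defines operations $f(\bar a)=\alpha f(\eta\bar a)$, for which $\alpha$ is a homomorphism with section $\eta$. In both directions $\alpha$ is evaluation of terms. So the constructions are inverse and the morphisms agree.

The closure properties follow by taking products, restrictions to inverse images, composites and completions of split quotient maps. If $U$ is basic, a section preserves its premises and the quotient map preserves its conclusions. ∎

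Let $\widehat U+\widehat V$ be the class of spaces carrying both structures. Let $\widehat U\otimes\widehat V$ be the subclass in which the two sets of operations commute. Both classes are closed under products and subalgebras, so both have free algebras.

Their free-algebra monads are $T_U+T_V$ and $T_U\otimes T_V$. For the sum this is Kelly's theorem that the monad of free bialgebras, when it exists, is the coproduct ([12]; see [4, Proposition 2.8]).

The tensor is defined in [5] as the free-algebra monad of those bialgebras in which each operation $A^v\to A$ induced by a strong transformation $(-)^v\Rightarrow T_U$ is a $T_V$-homomorphism. By the Yoneda lemma these transformations are the elements of $T_Uv$, and these are values of terms. The condition therefore says exactly that the operation symbols commute.

Let $\odot$ denote $+$ or $\otimes$. Then $\kappa_X$ is the surjective homomorphism from the free $\widehat U\odot\widehat V$-algebra on $X$ to the free $U\odot V$-model on $X$.

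**Lemma 2.**

(a) $U\odot V$ is correct if and only if all free $\widehat U\odot\widehat V$-algebras satisfy $U$ and $V$.

(b) Suppose $\kappa_X$ is invertible for all finite discrete $X$. Then every inequality $d(s,t)\le r$ valid in all models of $U\odot V$ is valid throughout $\widehat U\odot\widehat V$.

*Proof.* A free algebra of a class is also free in any subclass containing it, which gives (a). An inequality in $n$ variables holds in a class exactly when it holds at the generators of the free algebra on $n$, which gives (b). ∎

Lemmas 1 and 2(a) recover the theorem of [5] on **Met**. They also show that both combinations are correct whenever $V$ is degenerate. A degenerate unconditional theory is trivially read–write, and a degenerate variety is cartesian closed. We therefore assume from now on that $V$ is nondegenerate.

## 3. Sums

### Sufficiency

**Proposition 3.** If $V$ is ideal, then every free $\widehat U+\widehat V$-algebra satisfies $U$.

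*Proof.* Put $S=T_V$. Let $A$ be free on $X$, with $S$-structure $\alpha:SA\to A$. Give $I=\alpha(S_0A)$ the subspace metric, and put
$$B=T_U(X+I).$$
Let $j:I\to B$ be the restriction of the unit. Let $p:B\to A$ be the $U$-homomorphism extending $X\to A$ and the inclusion of $I$.

Define $\beta:SB=B+S_0B\to B$ to be the identity on $B$, and $j\,\alpha\,Sp$ on $S_0B$. This is well defined and nonexpansive, and $p\beta=\alpha\,Sp$.

The unit law for $\beta$ holds by definition. The law $\beta\mu=\beta\,S\beta$ is immediate on the summand $SB$ of $SSB$. For $w\in S_0SB$, both $\mu w$ and $S\beta(w)$ lie in $S_0B$, so
$$\beta\mu w=j\alpha\,Sp\,\mu w=j\alpha\,S\alpha\,SSp(w)=j\alpha\,S(p\beta)(w)=\beta\,S\beta(w).$$
Thus $B\in\widehat U+\widehat V$, and $p$ preserves both structures.

Freeness gives a homomorphism $q:A\to B$ extending $X\to B$, and $pq=1_A$. So $q$ embeds $A$ isometrically in the $U$-model $B$. ∎

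If $V$ is basic, $A$ satisfies $V$ by Lemma 1. If $U$ is ideal, $A$ satisfies $V$ by Proposition 3 with the roles exchanged. Lemma 2(a) now proves **Theorem A(1)**.

**A syntactic criterion.** Any theory in which no conclusion has a variable as one of its two sides is ideal. To see this, let $I\subseteq SX$ consist of the values of non-variable terms, and let $p:X+I\to SX$ be the evident map. Define operations on $X+I$ by $f(\bar b)=f(p\bar b)\in I$. This algebra is a model, because $p$ preserves premises and both sides of each conclusion lie in $I$. The induced homomorphism $SX\to X+I$ is inverse to $p$, and homomorphisms preserve values of non-variable terms.

### Necessity

Assume that $V$ is basic and tame, and that $U+V$ is correct for all open $U$.

**Lemma 4.** Let $0<R\le\infty$. Suppose $V$ has a model $B$ with at least two points and diameter at most $R$. Then every nonempty space $X$ of diameter at most $R$ embeds isometrically in a $V$-model of diameter at most $R$.

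*Proof.* Let $U$ have constants $c_x$ for $x\in X$, and the following axioms for $x\ne y$:
$$d(u,v)\le R,\qquad d(c_x,c_y)\le d(x,y),\qquad d(c_x,c_y)<d(x,y)\Rightarrow u=v.$$
Upper bounds equal to $\infty$ are omitted.

Fix $b\in B$. Then $B\times X$, with $c_x=(b,x)$, is a $U$-model. Its split quotient $B$, with every $c_x=b$, therefore lies in $\widehat U+\widehat V$. It does not satisfy $u=v$. By Lemma 2(b), $U+V$ has a model with at least two points, and in that model $x\mapsto c_x$ is isometric. ∎

Taking $R=\infty$ shows that each unit $\eta:X\to SX$ is isometric.

**Lemma 5.** If an operation symbol $f$ is not a projection in $V$, then its range in $SX$ is at infinite distance from $\eta X$.

*Proof.* Suppose not. Applying $S$ to the map $X\to1$ gives unary terms $a_i$ and $r<\infty$ such that all $V$-models satisfy
$$d\bigl(f(a_1(x),\dots,a_n(x)),x\bigr)\le r.\tag{1}$$
If $n=0$, all models have diameter at most $2r$, contrary to Lemma 4. So $n\ge1$.

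By tameness, a product of $n$ bounded models gives a model $B$ of diameter at most some finite $R>0$, with elements $b_1,\dots,b_n$ such that
$$f(\bar b)\notin C:=\{b_1,\dots,b_n\}.$$
Multiplying by a model supplied by Lemma 4, we may also assume that there is an isometric embedding $\gamma:[0,R]\to B$.

Let $U$ have a constant $c$, unary symbols $w_1,\dots,w_n,g$, and axioms
$$d(w_ix,x)\le R,\qquad d(y,c)<\infty\Rightarrow g(y)=g(c).$$
By (1), the term $y_0=f(w_ia_i(c))_i$ is within $R+r$ of $c$ in every model of $U+V$. All these models therefore satisfy $g(y_0)=g(c)$.

Now interpret the new symbols in $B$ by
$$c=b_1,\qquad w_i(x)=b_i,\qquad g(y)=\gamma(d(y,C)).$$
This algebra lies in $\widehat U$, because it is a split quotient of the following $U$-model on the coproduct $B+C$. The constant lies in $C$. Each $w_i$ maps each summand to its own copy of $b_i$. The operation $g$ is given by the same formula, with values in the summand $B$.

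In $B$ we have $y_0=f(\bar b)\notin C$, so $g(y_0)\ne g(c)$. This contradicts Lemma 2(b). ∎

Let $S_0X$ be the union of the ranges of the symbols that are not projections. Induction on terms gives $SX=\eta X\cup S_0X$. This is a coproduct decomposition by Lemma 5, and homomorphisms preserve $S_0$. Hence $V$ is ideal. Together with A(1), this proves **Theorem A(2)**.

## 4. Tensors: sufficiency

**Proposition 6.** Let $W$ be a nondegenerate read–write theory. Suppose that $U$ is open, or that $W$ is ordinary, or that $W$ has finitely many binary tests. Then every free $\widehat U\otimes\widehat W$-algebra satisfies $U$.

Fix a space $X$, and let $M=T_W(1)$ be the monoid of unary operations. We construct the free algebra on $X$ as a directed colimit of finite products of free $U$-models.

### Step 1: tests

Tests include the projections and are closed under substitution. The decomposition $t=h[m]$ is unique: $m=t(x,\dots,x)$, and (R3) determines $h$. There are no constants, because a constant $m$ would make $h[m]$ the same for both binary projections $h$.

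Any two tests $h,k$ commute. Indeed, apply (R2) to the test $t=h(k(x_{ij})_j)_i$ to get $t(t(x_{i'j})_{i'j'})_{ij}=t(x_{ij})_{ij}$. The left side simplifies to $k(h(x_{ij})_i)_j$.

Commutation and (R2) give the following identity for tests $h,k_1,\dots,k_n$:
$$h\bigl(k_i(z^i_j)_j\bigr)_i=h\bigl(k_i(z_j)_j\bigr)_i,\qquad\text{where } z_j=h(z^i_j)_i.\tag{2}$$

For an $n$-ary test $h$, an *$h$-space* is a space with an idempotent $n$-ary operation satisfying the diagonal law. We use the classical product decomposition of a nonempty $h$-space $Z$. Fix $o\in Z$, put $r_i(z)=h(o,\dots,z,\dots,o)$ with $z$ in place $i$, and let $Z_i=r_i(Z)$. Then
$$r_ih(\bar z)=r_iz_i,\qquad h(r_iz_i)_i=h(\bar z).\tag{3}$$
So $(r_i)_i:Z\to\prod_iZ_i$ is an isometric isomorphism with inverse $h$. In these coordinates, $h$ takes its $i$-th coordinate from its $i$-th argument.

Points $z,z'$ have the same $i$-th coordinate exactly when $h(z',\dots,z,\dots,z')=z'$. Hence $h$-preserving maps act coordinatewise, and so do operations commuting with $h$. If these operations make $Z$ a member of $\widehat U$, then each $Z_i$ lies in $\widehat U$, being a split quotient.

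Write $h\le k$ if $h=k(x_{\sigma j})_j$ for some function $\sigma$. Call a test *reduced* if it depends on all its variables.

For reduced $k$, the function $\sigma$ is unique. If two choices differed at $j$, then (3), with $o$ a fresh variable, would show that $k$ does not depend on its $j$-th argument. Consequently all tests $h\le k$ act on every $k$-space, compatibly with substitution.

Both $h$ and $k$ lie below $h(k(x_{ij})_j)_i$. Deleting inessential variables, we see that any finite set of tests lies below a reduced test.

### Step 2: the underlying algebra

For reduced $h$, decompose $M=\prod_iM_{h,i}$ and put
$$L_h=\prod_iT_U(M_{h,i}\square X).$$
This is a $U$-model and an $h$-space, and the two structures commute. Together they generate $L_h$ from the image of the evident map $\iota_h:M\square X\to L_h$.

The algebra $L_h$ has the following universal property. Let $Z$ be an $h$-space with a commuting $\widehat U$-structure. Then every nonexpansive map $M\square X\to Z$ that preserves $h$ in its first variable extends uniquely to a homomorphism $L_h\to Z$. For nonempty $Z$, such a map is a family of nonexpansive maps $M_{h,i}\square X\to Z_i$, and each extends by Lemma 1. If $Z$ is empty, then $X$ is empty and $U$ has no constants, so $L_h$ is empty.

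We obtain compatible homomorphisms $L_h\to L_k$ for reduced $h\le k$. The $j$-th component is $T_U(\pi_j\square X)$ applied to coordinate $\sigma j$, where $\pi_j:M_{h,\sigma j}\to M_{k,j}$ is the induced projection. Define
$$L=\operatorname*{colim}_{h\text{ reduced}}\ \prod_iT_U(M_{h,i}\square X).\tag{4}$$

**The algebra $L$ satisfies $U$.** We check the three cases.

- If $U$ is open, its models are closed under directed colimits.
- Suppose there are finitely many binary tests. A reduced $n$-ary test lies above $2^n$ distinct binary tests, so the arities of reduced tests are bounded. Between reduced tests the map $\sigma$ is surjective. Hence a reduced test $k$ of maximal arity is a greatest element, and $L=L_k$.
- Suppose $W$ is ordinary, so that $M$ is discrete. Two elements of $T_U(M_{h,i}\square X)$ come from $T_U(N\square X)$ for some finite nonempty $N\subseteq M_{h,i}$. The distance between their images in $T_U(M_{k,j}\square X)$ depends only on the kernel of $N\to M_{k,j}$. This is because injections of nonempty discrete spaces split, so $T_U(-\square X)$ sends them to isometric embeddings. There are finitely many kernels. Every distance in the directed system is therefore eventually constant. Any finite list of premises true in $L$ is then true at some stage, where the conclusion holds.

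Call an algebra *admissible* if it lies in $\widehat U$ and carries a commuting action of all tests, compatible with projections and substitution. By Step 1, $L$ is admissible.

The algebra $L$ is generated by the induced map $\iota:M\square X\to L$, and it inherits the universal property of the $L_h$. Namely, every nonexpansive map from $M\square X$ to an admissible algebra that preserves tests in its first variable extends uniquely to a homomorphism on $L$.

### Step 3: unary operations

For $m\in M$ and a test $k$, unique decomposition gives a unique test $k^m$ with
$$m(k(\bar x))=k^m(mx_j)_j.$$
By uniqueness, $k\mapsto k^m$ preserves projections and substitution, and $(k^{m'})^m=k^{mm'}$. So for admissible $Z$ we get an admissible algebra $m^*Z$ by letting each $k$ act as $k^m$.

The universal property gives a unique homomorphism $m^L:L\to m^*L$ with
$$m^L\iota(u,x)=\iota(mu,x).$$
These maps have three properties.

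**(a)** $1^L$ is the identity, and $(mm')^L=m^Lm'^L$. This follows from uniqueness.

**(b)** If $m=h(m_i)_i$ for a test $h$, then $m^L=h(m_i^L)_i$.

In $W$, identity (2) gives
$$mk(\bar x)=h\bigl(k^{m_i}(m_ix_j)_j\bigr)_i=h\bigl(k^{m_i}(mx_j)_j\bigr)_i,$$
so $k^m=h(k^{m_i})_i$. Put $\psi=h(m_i^L)_i$. The same computation in $L$ gives $\psi k(\bar z)=k^m(\psi z_j)_j$. The map $\psi$ also preserves the operations of $U$. It is thus a homomorphism $L\to m^*L$, and it agrees with $m^L$ on generators.

**(c)** $d(m^Lz,m'^Lz)\le d(m,m')$ for all $z\in L$.

We may assume $d(m,m')<\infty$. Then (R3) gives $k^m=k^{m'}$ for all $k$, so both maps are homomorphisms into the same algebra. The points satisfying the inequality therefore form a subalgebra, and it contains the generators.

### Step 4: the $W$-structure and freeness

Let $h[m]$ act on $L$ by $\bar z\mapsto h(m^Lz_i)_i$. Projections act correctly by (a). By (2), substitution in $W$ is given by
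$$h[m]\bigl(k_i[m_i]\bigr)_i=k[m'],\qquad k=h(k_i^m)_i,\quad m'=h(mm_i)_i.$$
The same formula holds in $L$, since (a), (2) and (b) give
$$h\bigl(m^Lk_i(m_i^Lz_j)_j\bigr)_i=h\bigl(k_i^m((mm_i)^Lz_j)_j\bigr)_i=h\bigl(k_i^m(m'^Lz_j)_j\bigr)_i.$$

Suppose $d(h[m],h'[m'])\le r<\infty$. Then $h=h'$ by (R3), and identifying all variables gives $d(m,m')\le r$. By (c), the two operations are within $r$ everywhere on $L$. So $L$ satisfies the unconditional theory $W$. Its $W$-operations commute with those of $U$ by construction.

Finally, let $A\in\widehat U\otimes\widehat W$ and let $f:X\to A$ be nonexpansive. The map $(m,x)\mapsto m(fx)$ extends to a homomorphism $\phi:L\to A$ of admissible algebras. Both $\phi m^L$ and $m\phi$ are homomorphisms $L\to m^*A$, and they agree on generators. So $\phi$ preserves all of $W$. It is the only such homomorphism with $\phi\iota(1,x)=fx$, because $\iota(m,x)=m^L\iota(1,x)$.

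Thus $L$ is free on $X$, which proves Proposition 6. ∎

By Lemma 2(a), this proves **Theorem B(2)**. It also gives the explicit formula (4) for $T_{U\otimes W}X$.

**The "if" direction of B(1).** Let $U$ be open and let $W=\overline V$ be read–write. Let $A$ be the free $\widehat U\otimes\widehat V$-algebra on $X$. By Lemma 1 and continuity, its completion $\overline A$ lies in $\widehat U\otimes\widehat W$. Freeness gives homomorphisms $A\to L\to\overline A$ whose composite is the inclusion. So $A$ embeds isometrically in the $U$-model $L$, and Lemma 2(a) applies. ∎

## 5. Tensors: necessity

Assume that $V$ is unconditional and that $U\otimes V$ is correct for all open $U$. Write $F(n)=T_V(n)$.

An element $p$ of a $V$-model is *idempotent* if $\{p\}$ is a subalgebra. Let $P_n$ be the $V$-model freely generated by idempotent elements $1,\dots,n$. We will prove that $\overline{F(n)}\cong P_n\times\overline{F(1)}$, with $P_n$ discrete.

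**Lemma 7.** $P_n$ is discrete.

*Proof.* Let $U$ have constants $c_1,\dots,c_n$, a unary symbol $e$, and axioms
$$e(c_i)=c_i,\qquad d(ey,y)<\infty\ \wedge\ d(y,z)<\infty\ \Rightarrow\ y=z.$$
Suppose $s(1,\dots,n)$ and $t(1,\dots,n)$ are at finite distance in $P_n$. In a model of $U\otimes V$ the constants $c_i$ are idempotent, so $s(\bar c)$ and $t(\bar c)$ are at finite distance. Since $e$ commutes with $s$, it fixes $s(\bar c)$. Hence $s(\bar c)=t(\bar c)$.

The algebra $P_n$, with $c_i=i$ and $e$ the identity, lies in $\widehat U\otimes\widehat V$. Indeed, it is a split quotient of the $U$-model $n+P_n+P_n$, in which $e$ fixes the constants $n$ and swaps the other two summands. Lemma 2(b) gives $s(1,\dots,n)=t(1,\dots,n)$. ∎

**Lemma 8.** For $n,k\ge1$, the homomorphism
$$F(n\times k)\to P_n\times F(k),\qquad x_{ij}\mapsto(i,x_j),$$
is an isometric embedding.

*Proof.* Let $U$ have unary symbols $c_1,\dots,c_n$, binary symbols $\triangleright$ and $\delta$, and an $(n+1)$-ary symbol $\gamma$. Its axioms are
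$$(y\triangleright z)\triangleright w=y\triangleright w,\qquad c_ix\triangleright z=c_iz,\qquad \gamma(c_ix,z_1,\dots,z_n)=\delta(x,z_i),$$
together with, for all $r>0$,
$$d(\delta(x,z),\delta(x',z'))<r\ \Rightarrow\ d(z,z')\le r.$$

*A family of members of $\widehat U$.* On any space $Y$, interpret each $c_i$ as the identity, $\triangleright$ as the second projection, and $\gamma,\delta$ as first projections. We claim that this algebra lies in $\widehat U$.

Write points of the sequence space $Q=(n\times Y)^{\mathbb N}$ as $(i,y,q)$, with head $(i,y)$ and tail $q\in Q$. Define
$$c_j(i,y,q)=(j,y,q),\qquad (i,y,q)\triangleright(i',y',q')=(i,y',q'),$$
$$\delta((i,y,q),z)=(1,y,z),\qquad \gamma((i,y,q),\bar z)=(1,y,z_i).$$
Then $Q$ is a $U$-model, and $(i,y,q)\mapsto y$ is a split quotient map. This proves the claim.

Projections commute with all operations, so $F(n\times k)$ becomes a member of $\widehat U\otimes\widehat V$ in this way.

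*The inequality.* Let $s,t\in F(n\times k)$ have images at distance at most $r<\infty$. By Lemma 7, their images in $P_n$ are equal. By Lemma 2(b), it suffices to prove $d(s(z_{ij}),t(z_{ij}))\le r$ in every nonempty model $A$ of $U\otimes V$.

Put $\rho(y,y')=d(y\triangleright w,y'\triangleright w)$. The first axiom and nonexpansiveness show that $\rho$ is independent of $w$. Clearly $\rho\le d$. Each $V$-operation $f$ is nonexpansive for $\rho$, because
$$f(\bar y)\triangleright f(w,\dots,w)=f(y_l\triangleright w)_l.$$
So the metric quotient $A/\rho$ is a $V$-model.

By the second axiom, the class of $c_ix$ in $A/\rho$ does not depend on $x$. It is idempotent, since $f(c_ix,\dots,c_ix)=c_if(x,\dots,x)$.

Fix $x\in A$, and put
$$y_s=s(c_ix)_{ij},\qquad m_s=s(x,\dots,x),\qquad u_{s,l}=s(z_{lj})_{ij}\quad(l\in n).$$
Define $y_t,m_t,u_{t,l}$ in the same way. Equality of the images in $P_n$ gives $\rho(y_s,y_t)=0$. The bound in $F(k)$ gives $d(m_s,m_t)\le r$ and $d(u_{s,l},u_{t,l})\le r$.

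By commutation, $y_s=y_s\triangleright m_s$ and $y_t=y_t\triangleright m_t=y_s\triangleright m_t$. Hence $d(y_s,y_t)\le r$. Commutation also gives
$$\gamma(y_s,u_{s,1},\dots,u_{s,n})=s(\delta(x,z_{ij}))_{ij}=\delta(m_s,s(z_{ij})),$$
and likewise for $t$. The two left sides are within $r$ of each other. The last axiom now gives $d(s(z_{ij}),t(z_{ij}))\le r$. ∎

For the next two lemmas, let $A=P_n\times F(1)$, and let $D\subseteq A$ be the image of $F(n)$. The subalgebra $D$ contains every pair $(i,m)$ with $i\in n$, as the image of $m(x_i)$.

**Lemma 9.** Let $\phi_0,\phi_1:A\to Z$ be homomorphisms to a $V$-model. If they are within $\varepsilon$ on $D$, then they are within $\varepsilon$ on $A$.

*Proof.* Let $U$ have unary symbols $c_1,\dots,c_n,e$, binary symbols $g_0,g_1$, and axioms
$$ec_ix=c_ix,\qquad d(ey,y)<\infty\ \Rightarrow\ d(g_0(y,z),g_1(y,z))\le\varepsilon.$$
For a $V$-term $t$, put $y_t=t(c_ix)_i$. In models of $U\otimes V$ this term is fixed by $e$, so
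$$d(g_0(y_t,z),g_1(y_t,z))\le\varepsilon.\tag{5}$$

On the $V$-model $B=P_n\times F(1)\times Z$, let $e$ be the identity and put
$$c_i(p,m,\zeta)=(i,m,\zeta),\qquad g_\alpha\bigl((p,m,\zeta),(p',m',\zeta')\bigr)=(p,m',\phi_\alpha(p,m')).$$
These maps are $V$-homomorphisms.

To see that $B\in\widehat U$, let $C=\bigcup_ic_i(B)$ and consider the fold map $C+B+B\to B$. Lift each $c_i$ so that it takes values in $C$, and each $g_\alpha$ so that it takes values in the first copy of $B$. Let $e$ fix $C$ and swap the copies of $B$. By the hypothesis on $D$, this is a $U$-model, and $B$ is its split quotient.

By Lemma 2(b), inequality (5) holds in $B$. Every $p\in P_n$ has the form $t(1,\dots,n)$, and $m'$ is arbitrary, so the lemma follows. ∎

**Lemma 10.** $D$ is dense in $A$.

*Proof.* Rename the generators of $P_2$ as $0,1$. They are distinct by Lemma 8 and nondegeneracy. We first record a consequence of Lemma 8.

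> (∗) If $t(\alpha_1,\dots,\alpha_k)=\alpha$ in $P_2$, with $\alpha,\alpha_j\in\{0,1\}$, then $t$ does not depend on the arguments $j$ with $\alpha_j\ne\alpha$.

Indeed, $t(x_{\alpha_j,j})_j$ and $t(x_{\alpha,j})_j$ have the same image in $P_2\times F(k)$, so they are equal.

Fix $\varepsilon>0$. Let $E\subseteq P_2\times A$ be the subalgebra generated by $\{0,1\}\times A$. Let $\Theta_0\subseteq E^2$ be the subalgebra generated by the pairs
$$((\alpha,a),(\beta,a)),\qquad \alpha,\beta\in\{0,1\},\quad \text{with }\alpha=\beta\text{ or }a\in D.$$
It is symmetric and contains the diagonal.

Let $\Theta$ be the subalgebra generated by $\Theta_0$ and all pairs $(z,z')$ with $d(z,z')\le2\varepsilon$. Replacing each such generator by $(z,z)$ shows that every element of $\Theta$ is within $2\varepsilon$ of an element of $\Theta_0$.

Let $\lambda(z,z')$ be the distance in $E^2$ from $(z,z')$ to $\Theta$, and put
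$$\rho=\min\{d,\ \varepsilon+\lambda,\ 2\varepsilon\}.$$
This is a pseudometric. The triangle inequality follows from that for $d$, from the inequality $\lambda(z,z'')\le d(z,z')+\lambda(z',z'')$, and from the fact that two values of at least $\varepsilon$ sum to at least $2\varepsilon$.

Every operation $f$ is nonexpansive for $\rho$. To check this, let $r=\max_i\rho(z_i,z_i')$.

- If $r<\varepsilon$, then every $d(z_i,z_i')\le r$, and we use nonexpansiveness for $d$.
- If $\varepsilon\le r<2\varepsilon$, then every $\lambda(z_i,z_i')\le r-\varepsilon$, since pairs with $d\le r$ have $\lambda=0$. As $\Theta$ is a subalgebra, $\lambda(f\bar z,f\bar z')\le r-\varepsilon$.
- If $r=2\varepsilon$, there is nothing to prove.

Since $\rho\le d$ and $V$ is unconditional, the metric quotient $Z=E/\rho$ is a $V$-model. The homomorphisms $A\to Z$ given by $a\mapsto(0,a)$ and $a\mapsto(1,a)$ are within $\varepsilon$ on $D$. By Lemma 9, they are within $\varepsilon$ at every $a\in A$.

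But $d((0,a),(1,a))=\infty$ by Lemma 7, so $\lambda((0,a),(1,a))=0$. This pair is therefore within $3\varepsilon$ of an element of $\Theta_0$. Write that element as a term $t$ applied to generators $((\alpha_j,a_j),(\beta_j,a_j))$. Since $P_2$ is discrete,
$$t(\bar\alpha)=0,\qquad t(\bar\beta)=1,\qquad d(t(\bar a),a)\le3\varepsilon.$$

By (∗), $t$ does not depend on any argument with $\alpha_j=\beta_j$. All the other $a_j$ lie in the nonempty subalgebra $D$. Hence $t(\bar a)\in D$, and $d(a,D)\le3\varepsilon$. ∎

**The "only if" direction of B(1).** Lemmas 7, 8 and 10 give an isometric isomorphism of $\overline V$-models
$$\overline{F(n)}\cong P_n\times\overline{F(1)},\qquad t\mapsto\bigl(t(1,\dots,n),\,t(x,\dots,x)\bigr).$$
The tests of $\overline V$ correspond to the pairs $(p,x)$. If $h$ corresponds to $(p,x)$, then $h[m]$ corresponds to $(p,m)$, because the generators of $P_n$ are idempotent. This gives (R1), and discreteness of $P_n$ gives (R3).

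The embedding of Lemma 8, with $k=n$, extends to an isometric embedding of the completions. It sends both $h(h(x_{ij})_j)_i$ and $h(x_{ii})_i$ to $(h(1,\dots,n),h)$. This gives (R2). ∎

**Proof of B(3).** Garner's theorem [7, Theorem 5.5] says that a variety is cartesian closed exactly when every operation has a unique decomposition $h[m]$, with $m$ unary and $h$ a test satisfying the diagonal law.

For ordinary $V$ the spaces $F(n)$ are discrete, so $V$ and $\overline V$ have the same operations, and (R3) is uniqueness of the decomposition. The decomposition of a test has $m=1$, so Garner's condition also includes (R2). It is therefore equivalent to (R1)–(R3). Now apply B(1) and B(2). ∎

**The completion in B(1) is needed.** The reader theory on two inputs, tensored with the writer theory of $([0,\infty),+)$, is read–write. Its $n$-ary operations form $([0,\infty)\square n)^2$. Keep only the projections and the operations whose two costs are both positive. These are closed under substitution and are dense. Their unconditional theory $V$ has no tests except projections, so it fails (R1). Its completion is read–write, so $U\otimes V$ is nevertheless correct for all open $U$.

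## 6. Complete spaces

**Proof of Theorem C.** For open $U$, the free complete model on $X$ is $\overline{T_UX}$. The proof of Lemma 1 identifies the algebras of this monad on **CMet** with the complete members of $\widehat U$. Its operations are uniform limits of term operations, so commutation can again be checked on symbols.

For open $U$ and $V$, both $\widehat U\odot\widehat V$ and the class of $U\odot V$-models are closed under completion. Their free complete algebras are therefore the completions of their free algebras. So the comparison map on **CMet** at $X$ is the completion of $\kappa_X$. This proves the first assertion.

Conversely, if that completion is invertible, then the surjection $\kappa_X$ is isometric and hence invertible. Finite discrete spaces are complete, so the hypothesis of Lemma 2(b) holds. The necessity proofs in Sections 3 and 5 used correctness only through Lemma 2(b), and only for open $U$. They therefore apply unchanged. ∎

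**Scope.** The converses are proved for tame basic $V$ in the case of sums, and for unconditional $V$ in the case of tensors. I do not claim them for other basic theories. Outside the cases of B(2), I do not know exactly when the openness of $U$ can be dropped from B(1).
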